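\documentclass[12pt]{iopart}
\usepackage{amstext,amssymb}

\begin{document}

\title[$\sin^2\theta_{13}$ to 2.3\%]{$\sin^2\theta_{13}$ to 2.3\%: adding
hydrogen-capture reactor data to the global neutrino oscillation fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global oscillation analyses of December 2026 determine
$\sin^2\theta_{13}$ to about 2.5\%, mainly from reactor events tagged by
neutron capture on gadolinium. We add three published results that include
capture on hydrogen, from Daya Bay, RENO and Double Chooz, to a global fit
that contains none of them. The combination can be done in closed form and
gives $\sin^2\theta_{13}=0.02179\pm0.00050$ $(0.02192\pm0.00049)$ for normal
(inverted) mass ordering. The allowed ranges are 9\% (7\%) narrower than the
narrowest found in the three current global analyses, and the best fit moves
down by about $0.6\sigma$. The size of the gain depends on the correlation
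between hydrogen and gadolinium samples. About half of it survives under
pessimistic assumptions.
\vskip 0.5cm
\noindent
keywords: neutrino mixing; reactor antineutrinos; global analysis
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Three global analyses of neutrino oscillation data have just
appeared~\cite{valencia,nufit,bari}, and we ask whether they exhaust what is
known about $\theta_{13}$. In 2011 Schwetz, T\'ortola and Valle~\cite{stv}
added T2K and MINOS appearance data to their fit and found
$\sin^2\theta_{13}=0.013^{+0.007}_{-0.005}$ for normal ordering, about
$3\sigma$ from zero; see also Ref.~\cite{fogli}. Daya Bay established a
non-zero value in 2012~\cite{db12}. The current fits have errors close to
$0.00055$. They are dominated by the final Daya Bay~\cite{dbGd} and
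RENO~\cite{renoGd} samples in which the neutron from inverse beta decay is
captured on gadolinium (nGd).

The same detectors also record captures on hydrogen (nH), and the work closest
to ours has used these events outside a global fit. Daya Bay has averaged its
nH and nGd results, obtaining $\sin^22\theta_{13}=0.0833\pm0.0022$~\cite{dbH},
or an error of $0.00057$ on $\sin^2\theta_{13}$. The Particle Data Group
averages the values published by individual experiments. Its 2025 update gives
$\sin^2\theta_{13}=0.0216\pm0.0006$, including a scale factor~\cite{pdg}. Such
averages lack the information that a global fit gains by constraining all
oscillation parameters together.

Here we use both kinds of information. The method is standard least
squares~\cite{blue}, and the new element is the resulting determination of
$\theta_{13}$. All our numbers follow by arithmetic from the quoted inputs; we
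do not simulate any experiment or refit any spectrum. The additional data are
described in sec.~\ref{sec:nH}. In sec.~\ref{sec:glob} we combine them with
the global fit and test the assumptions made.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hydrogen-capture data from Daya Bay, RENO and Double Chooz}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:nH}

The disappearance probability at kilometre baselines is linear in
$\sin^22\theta_{13}$, up to a small solar term. We therefore work with
\begin{equation}
X=10^3\sin^22\theta_{13}\,,\qquad
\sin^2\theta_{13}=\frac{1-\sqrt{1-10^{-3}X}}{2}\,.
\label{eq:X}
\end{equation}
Our starting point is the fit of Beccaria et al.~\cite{valencia}. According to
their sec.~II\,B, its kilometre-baseline reactor data are the two nGd samples
in Tab.~\ref{tab:in}. The other three entries can thus be added without
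counting any event twice. The Daya Bay nH result is the collaboration's nominal
rate and shape analysis (``analysis A'') of 1958 days of data. The RENO nH
result is a rate analysis of 1500 days. The Double Chooz result uses captures
on all nuclei.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|c|}\hline
sample & $X$ & $1/\sigma^2$ & in Ref.~\cite{valencia}\\ \hline
Daya Bay nGd~\cite{dbGd} & $85.1\pm2.4$ & 0.173611 & yes\\
RENO nGd~\cite{renoGd,valencia} & $92.0\pm4.2\pm4.1$ & 0.029028 & yes\\ \hline
Daya Bay nH~\cite{dbH} & $75.9^{+5.0}_{-4.9}$ & 0.040000 & no\\
RENO nH~\cite{renoH} & $86\pm8\pm14$ & 0.003846 & no\\
Double Chooz~\cite{dc} & $105\pm14$ & 0.005102 & no\\ \hline
\end{tabular}
\caption{\label{tab:in} Published reactor results. Where two errors are given
they are statistical and systematic, and we add them in quadrature. For Daya
Bay nH we use the upper error, which faces the combined value.}
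\end{table}

The nH and nGd events are distinct, so their statistical errors are
independent. Daya Bay finds that the systematic errors are also largely
decoupled, and combines its two results by a weighted average~\cite{dbH}. RENO
likewise presents its nH result as an independent measurement~\cite{renoH}. By
default we follow the collaborations and neglect these correlations. We restore
them in sec.~\ref{sec:glob}.

The Daya Bay nH value was obtained with the atmospheric mass splitting left
free. Using it alone discards some information but assumes nothing about that
splitting. We do not use the splitting measured with this sample, since Daya
Bay cautions that it is more strongly correlated with the nGd
one~\cite{dbH}. The other two results rely on external values of the splitting.
We neglect this dependence, as they will carry only 3\% of the total
weight.\footnote{We also neglect the dependence on the solar parameters. For
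$L\le1.9$~km and $E_\nu\ge2.3$~MeV, as in the Daya Bay nH sample, the solar
term is at most about $5\times10^{-3}$. Changing it by 5\% alters the rates by
less than a tenth of the 0.34\% relative efficiency error of that sample.}

With Gaussian errors the three new inputs contribute
\begin{eqnarray}
\chi^2_N(X)&=&\frac{(X-75.9)^2}{25}+\frac{(X-86)^2}{260}
 +\frac{(X-105)^2}{196}\nonumber\\
&=&\frac{(X-X_N)^2}{\sigma_N^2}+4.00\,,\qquad
 X_N=79.73\,,\quad \sigma_N^2=20.43\,.
\label{eq:N}
\end{eqnarray}
Their total weight, $1/\sigma_N^2=0.04895$, is 1.7 times that of the complete
RENO nGd sample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:glob}

Fix the mass ordering, normal (NO) or inverted (IO). Let $\chi^2_G(X,p)$ be the
$\chi^2$ function of Ref.~\cite{valencia}, where $p$ stands for all other
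oscillation and nuisance parameters. Since $\chi^2_N$ does not depend on $p$,
\begin{equation}
\min_p\left[\chi^2_G(X,p)+\chi^2_N(X)\right]
=\chi^2_{G,\rm min}+\Delta\chi^2_G(X)+\chi^2_N(X)\,,
\label{eq:prof}
\end{equation}
where $\Delta\chi^2_G(X)$ is the one-dimensional profile of the original fit.
This profile is therefore all we need. The result for $\theta_{13}$ is the same
as if the full fit were repeated with Eq.~(\ref{eq:N}) added, however
non-Gaussian the fit may be in $\theta_{23}$ or in the CP phase $\delta$.

Table~I of Ref.~\cite{valencia} gives seven points of the profile for each
ordering. We interpolate them by $\Delta\chi^2_G=(X-X_G)^2/\sigma_G^2$, taking
for $X_G$ the centre of the $3\sigma$ range and for $\sigma_G$ one sixth of its
length:
\begin{equation}
\begin{array}{l@{\qquad}l}
X_G=86.47\,,\quad\sigma_G=2.103 & \text{(NO),}\\
X_G=87.03\,,\quad\sigma_G=2.070 & \text{(IO).}
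\end{array}
\label{eq:G}
\end{equation}
As Tab.~\ref{tab:prof} shows, these parabolas reproduce all fourteen points to
within 0.07 in $\Delta\chi^2$.

\begin{table}[ht]\centering\small
\begin{tabular}{|ll|ccccccc|}\hline
 & & $-3\sigma$ & $-2\sigma$ & $-1\sigma$ & best & $+1\sigma$ & $+2\sigma$
 & $+3\sigma$\\ \hline
NO & $10^2\sin^2\theta_{13}$ & 2.046&2.101&2.157&2.212&2.266&2.320&2.376\\
 & $X$ & 80.17&82.27&84.42&86.52&88.59&90.65&92.78\\
 & $(X-X_G)/\sigma_G$ & $-3.00$&$-2.00$&$-0.98$&0.02&1.00&1.98&3.00\\ \hline
IO & $10^2\sin^2\theta_{13}$ & 2.063&2.117&2.171&2.231&2.279&2.333&2.388\\
 & $X$ & 80.82&82.89&84.95&87.25&89.08&91.14&93.24\\
 & $(X-X_G)/\sigma_G$ & $-3.00$&$-2.00$&$-1.00$&0.11&0.99&1.99&3.00\\ \hline
\end{tabular}
\caption{\label{tab:prof} The profile published in Ref.~\cite{valencia},
compared with Eq.~(\ref{eq:G}).}
\end{table}

Completing the square in Eq.~(\ref{eq:prof}) gives
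\begin{equation}
\Delta\chi^2_G(X)+\chi^2_N(X)=\frac{(X-\hat X)^2}{\sigma^2}+T+4.00\,,
\label{eq:sq}
\end{equation}
with
\begin{equation}
\fl\qquad
\frac{1}{\sigma^2}=\frac{1}{\sigma_G^2}+\frac{1}{\sigma_N^2}\,,\qquad
\hat X=X_G-\frac{\sigma^2}{\sigma_N^2}\,(X_G-X_N)\,,\qquad
T=\frac{(X_G-X_N)^2}{\sigma_G^2+\sigma_N^2}\,.
\label{eq:comb}
\end{equation}
For NO we have $1/\sigma^2=0.22618+0.04895$, so that $\sigma=1.906$,
$\hat X=85.27$ and $T=1.83$. For IO we have $1/\sigma^2=0.23333+0.04895$, so
that $\sigma=1.882$, $\hat X=85.76$ and $T=2.16$. Equation~(\ref{eq:X}) then
gives our main result:
\begin{equation}
\fl\quad
\begin{array}{l@{\quad}l}
\sin^2\theta_{13}=0.02179\pm0.00050\,,\quad
\sin^22\theta_{13}=0.0853\pm0.0019 & \text{(NO),}\\
\sin^2\theta_{13}=0.02192\pm0.00049\,,\quad
\sin^22\theta_{13}=0.0858\pm0.0019 & \text{(IO).}
\end{array}
\label{eq:main}
\end{equation}
The inverse variance exceeds that of Ref.~\cite{valencia} by 22\% (NO) and 21\%
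(IO), and the centre of the allowed range falls by $0.6\,\sigma_G$. A plain
average of the five entries of Tab.~\ref{tab:in} gives $X=84.85\pm1.99$, so
Eq.~(\ref{eq:main}) is also more precise than the reactor results taken by
themselves.

The inputs are statistically compatible. The constant $T+4.00$ in
Eq.~(\ref{eq:sq}) is the parameter goodness-of-fit statistic~\cite{pg} for four
determinations of one quantity. It equals 5.8 (6.2) for NO (IO) with 3~dof,
corresponding to a $p$-value of 0.12 (0.10). The five entries of
Tab.~\ref{tab:in} give $\chi^2=6.8$ for 4~dof, with a $p$-value of 0.15. The
largest deviation is that of Daya Bay nH, about $2\sigma$ below $X_G$. As in
Refs.~\cite{valencia,nufit,bari,stv}, we quote $\Delta\chi^2$ intervals without
a scale factor, and our comparison of precision refers to that convention.
Inflating our error alone by $\sqrt{5.8/3}\simeq1.4$ would more than cancel the
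gain.

Equation~(\ref{eq:sq}) also shows how the mass ordering and the CP phase are
affected. The preference for NO, $\Delta\chi^2=14.1$ in Ref.~\cite{valencia},
grows by $T_{\rm IO}-T_{\rm NO}=0.3$. At any fixed $\delta$ the added term is
at least $4.00$, while the overall minimum rises by $T+4.00$. Within each
ordering the new profile therefore obeys
\begin{equation}
\Delta\chi^2(\delta)\ \ge\ \Delta\chi^2_G(\delta)-T\,.
\end{equation}
Ref.~\cite{valencia} disfavours $\delta=\pi/2$ at $4.2\sigma$ for NO, and CP
conservation at $4.3\sigma$ for IO. After the update these hypotheses have
$\Delta\chi^2\ge15.8$ and $16.3$, up to the rounding of the inputs, so both
remain disfavoured at about $4\sigma$ or more. This shows that the two
exclusions are stable. We do not obtain an improved determination of $\delta$.

The assumption that matters most for Eq.~(\ref{eq:main}) is the independence of
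the nH and nGd samples. We examine it for NO. Let $c_D$ and $c_R$ be the
covariances of the nH and nGd values of $X$ at Daya Bay and at RENO, and write
$c_D=2.4\times5.0\,\rho$. In the linear approximation the two nGd results enter
$X_G$ with weights $a_D$ and $a_R$. The covariances of $X_G$ with the two nH
results are then $a_Dc_D$ and $a_Rc_R$. To be conservative we assign the entire
weight of the global fit to the two nGd samples, in proportion to their inverse
variances: $a_D=0.857$ and $a_R=0.143$. By Eqs.~(\ref{eq:N})
and~(\ref{eq:comb}), the weights in $\hat X$ are $w_G=0.822$ for the global
fit, $w_D=0.1454$ for Daya Bay nH, $w_R=0.0140$ for RENO nH and $0.0185$ for
Double Chooz. Correlations do not bias $\hat X$, but its variance becomes
\begin{eqnarray}
{\rm Var}\,\hat X&=&\sigma^2+2w_G\,(w_Da_Dc_D+w_Ra_Rc_R)\nonumber\\
&=&3.635+2.46\,\rho+0.0033\,c_R\,,
\label{eq:var}
\end{eqnarray}
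to be compared with $\sigma_G^2=4.42$. We consider three cases.
\begin{enumerate}
\item Daya Bay's source-by-source evaluation for an earlier data set gave
$\rho=0.02$~\cite{dbH16}. With this value and $c_R=0$ the variance is 3.68, and
the error on $\sin^2\theta_{13}$ stays at $0.00050$.
\item The correlation is expected to grow as statistical errors
shrink~\cite{dbH16}. The errors on $X$ in that evaluation were 11 and 5, so the
covariance was $0.02\times11\times5=1.1$. If none of it has been removed since,
then $\rho\simeq0.09$ today. The variance is 3.86 and the error is $0.00051$.
\item Suppose in addition that the systematic errors of the two RENO samples
are fully correlated. Then $c_R=4.1\times14=57.4$, the largest value allowed by
the Cauchy--Schwarz inequality. The variance is 4.05 and the error is
$0.00053$.
\end{enumerate}
Each case improves on the error $0.00055$ of the original fit. Even with
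maximal $c_R$, Eq.~(\ref{eq:var}) stays below $\sigma_G^2$ for all $\rho<0.24$.

Table~\ref{tab:var} shows the effect of the remaining choices, with each row
computed by inverse-variance weighting as in Eq.~(\ref{eq:comb}). One of them
concerns the mass splitting. The Daya Bay nH spectrum prefers
$\Delta m^2_{32}=(2.72^{+0.14}_{-0.15})\times10^{-3}\,\text{eV}^2$~\cite{dbH},
which is $1.92\sigma$ above the global value of
$2.432\times10^{-3}\,\text{eV}^2$~\cite{valencia}. Let $\kappa$ be the
correlation coefficient of the two fitted parameters in that sample. For a
bivariate Gaussian, fixing the splitting at the global value replaces the input
by $75.9-5.0\times1.92\,\kappa$, with variance $25(1-\kappa^2)$. The error thus
cannot increase, although the central value can move. We have not determined
$\kappa$, and show $\kappa=\pm0.3$ as an illustration. We also show the
rate-only result of Ref.~\cite{dbH}, which does not use the nH spectral shape.

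\begin{table}[ht]\centering\small
\begin{tabular}{|l|c|c|}\hline
assumption (NO) & $X$ & $10^2\sin^2\theta_{13}$\\ \hline
default & $85.27\pm1.91$ & $2.179\pm0.050$\\
without RENO nH and Double Chooz & $84.88\pm1.94$ & $2.169\pm0.051$\\
Daya Bay nH analysis B, $77.6\pm5.3$ & $85.65\pm1.92$ & $2.189\pm0.050$\\
Daya Bay nH rate only, $74.0^{+6.8}_{-6.9}$ & $85.78\pm1.97$ & $2.193\pm0.052$\\
splitting fixed, $\kappa=+0.3$ & $84.69\pm1.89$ & $2.164\pm0.049$\\
splitting fixed, $\kappa=-0.3$ & $85.59\pm1.89$ & $2.188\pm0.049$\\ \hline
starting from Ref.~\cite{nufit}, $87.26\pm2.12$ & $85.53\pm1.94$ & $2.186\pm0.051$\\
starting from Ref.~\cite{bari}, $86.68\pm2.13$ & $85.04\pm1.95$ & $2.173\pm0.051$\\
\hline
\end{tabular}
\caption{\label{tab:var} Dependence of the result on the inputs. In the last
two rows $X_G\pm\sigma_G$ is obtained from the $3\sigma$ ranges in
Tab.~\ref{tab:sum}.}
\end{table}

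The last two rows start from the other two global fits. These already contain
Double Chooz, so we add only the two nH results. For these cross-checks we
assume that neither fit contains the nH samples. Their errors support this,
since a fit using all five entries of Tab.~\ref{tab:in} would have
$\sigma_G\lesssim2.0$. Throughout Tab.~\ref{tab:var} the central value moves by
less than a third of a standard deviation, and the error stays below that of
every input fit.

\begin{table}[ht]\centering\small
\begin{tabular}{|ll|c|c|c|c|}\hline
 & analysis & best fit $\pm1\sigma$ & $2\sigma$ & $3\sigma$
 & $3\sigma$ width\\ \hline
NO & Schwetz et al.\ (2011)~\cite{stv} & $1.3^{+0.7}_{-0.5}$ & 0.4--2.8
 & 0.1--3.5 & 3.4\\
 & Beccaria et al.~\cite{valencia} & $2.212^{+0.054}_{-0.055}$ & 2.101--2.320
 & 2.046--2.376 & 0.330\\
 & NuFIT 7.0~\cite{nufit} & $2.237^{+0.052}_{-0.060}$ & & 2.065--2.398 & 0.333\\
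 & Capozzi et al.~\cite{bari} & $2.218^{+0.055}_{-0.056}$ & 2.106--2.328
 & 2.049--2.384 & 0.335\\
 & this work & $2.179\pm0.050$ & 2.080--2.279 & 2.030--2.329 & 0.299\\ \hline
IO & Schwetz et al.\ (2011)~\cite{stv} & $1.6^{+0.8}_{-0.6}$ & 0.5--3.1
 & 0.1--3.9 & 3.8\\
 & Beccaria et al.~\cite{valencia} & $2.231^{+0.048}_{-0.060}$ & 2.117--2.333
 & 2.063--2.388 & 0.325\\
 & NuFIT 7.0~\cite{nufit} & $2.244^{+0.053}_{-0.052}$ & & 2.086--2.405 & 0.319\\
 & Capozzi et al.~\cite{bari} & $2.228\pm0.055$ & 2.118--2.338
 & 2.063--2.393 & 0.330\\
 & this work & $2.192\pm0.049$ & 2.094--2.291 & 2.045--2.340 & 0.295\\ \hline
\end{tabular}
\caption{\label{tab:sum} Global determinations of $10^2\sin^2\theta_{13}$. The
NuFIT entries are for the variant ``with ATM-tables''. Our lower $3\sigma$
limits use Eq.~(\ref{eq:G}) at $3.3\,\sigma_G$, slightly beyond the points
checked in Tab.~\ref{tab:prof}.}
\end{table}

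Our default ranges are collected in Tab.~\ref{tab:sum}, next to the earlier
ones. The improvement over the current fits is modest, and similar in size to
the 8\% that Daya Bay obtained by combining its own two samples~\cite{dbH}. It
should stay relevant for some time, because no running or approved experiment
is expected to surpass the precision of Daya Bay~\cite{hostert}. The most
direct next step would be to extend the Daya Bay nH analysis from 1958 days to
the full 3158 days, together with a new evaluation of $\rho$.

\end{document}
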